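# Extremes of Gaussian random fields with tame covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a continuous centered Gaussian field with maximal variance 1 on a compact subset of $\mathbb R^d$. Suppose that its covariance is built from analytic functions and real powers, and that its canonical distance is doubling. We prove that
$$\mathbb P(\sup X>u)\sim \mathcal C\,u^p(\log u)^q\,\Psi(u),$$
with exponents given by a covering number. Neither local stationarity nor smoothness of the set of maximal variance is required. Without doubling the statement is false: iterated logarithms of every depth occur. For a maximum on a smooth set we give one formula for $\mathcal C$ in all dimensions. It contains the seven cases of a theorem of Dębicki, Hashorva and Ji.

## 1. Introduction

Let $B_\alpha$ be a fractional Brownian motion (fBm) with $\operatorname{Var}B_\alpha(t)=|t|^\alpha$. The Shepp statistic is obtained by maximizing
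$$Z(s,t)=B_\alpha(s+t)-B_\alpha(s)$$
over a rectangle, and the variance of $Z$ is largest along a whole side. This led Dębicki, Hashorva and Ji [7] to study fields on $[0,S]\times[0,T]$ whose standard deviation $\sigma$ and correlation $r$ satisfy, near that side,
$$
\begin{aligned}
1-\sigma(s,t)&\sim b(T-t)^\beta,\\
1-r(s,t,s',t')&\sim|a_1(s-s')|^{\alpha_1}+|a_2(t-t')+a_3(s-s')|^{\alpha_2}.
\end{aligned}\tag{1.1}
$$
Their Theorem 2.2 gives the exact tail of the supremum in seven cases.

Several other geometries have since been treated. Liu [15] allowed planar $C^1$ curves and regular variation. Piterbarg [19] considered a maximum on a smooth submanifold, in three pure regimes. Bai, Dębicki and Liu [4] handled mixed regimes for a flat maximum set and a self-similar local structure. For a single maximum point, see Kobelkov and Piterbarg [12]. Recently Novikov [17] showed that a variance loss $t_1^\beta+t_2^\beta+(t_1t_2)^a$ can produce a factor $\log u$. These results all prescribe a local form for the field. Entropy methods [1] need no such form, but they give bounds rather than exact asymptotics.

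Our aim is to obtain exact asymptotics without prescribing a local form. Throughout, $X$ is a centered Gaussian field with continuous paths on a compact set $\mathbf E\subset\mathbb R^d$, and $\max\sigma=1$. We write $\Psi$ for the standard normal tail, and put
$$\mathbf M=\{\sigma=1\},\qquad P(u)=\mathbb P\Big(\sup_{\mathbf E}X>u\Big).$$

A set or function is called *definable* if it is definable in the o-minimal structure $\mathbb R_{\rm an}^{\mathbb R}$ [9, 16]. This class contains semialgebraic sets, analytic functions restricted to compact boxes, and all real powers. It is closed under composition, Boolean operations and projection.

**Assumption A1.** For every $\varepsilon>0$ there are a definable neighbourhood $U$ of $\mathbf M$ in $\mathbf E$ and continuous definable functions $h\ge0$ on $U$ and $\gamma\ge 0$ on $U^2$ such that
$$|1-\sigma-h|\le\varepsilon h\ \text{ on }U,\qquad |1-r-\gamma|\le\varepsilon\gamma\ \text{ on }U^2 .$$

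A pseudo-metric is *doubling* if, for some $K$, every set of diameter $\Delta$ is a union of $K$ sets of diameter at most $\Delta/2$.

**Assumption A2.** On some neighbourhood of $\mathbf M$, the pseudo-metric
$$\sqrt{1-r(x,y)}+\big|\sqrt{1-\sigma(x)}-\sqrt{1-\sigma(y)}\big|$$
is doubling.

Section 2 states the results and Section 3 applies them to Shepp statistics. The proofs are in Section 4, with two geometric lemmas in the Appendix.

## 2. Main results

Let $N(u)$ be the least number of sets of diameter at most $1/u$, in the canonical distance $\|X(x)-X(y)\|_2$, that cover $\{1-\sigma\le u^{-2}\}$. We write $f\asymp g$ if $f/g$ is bounded between positive constants.

**Theorem 2.1.** *Under A1 and A2 there are $\mathcal C\in(0,\infty)$, $p\ge0$ and $q\in\{0,\dots,d\}$ such that*
$$P(u)=\mathcal C\,u^p(\log u)^q\,\Psi(u)(1+o(1)),\qquad u\to\infty .$$
*The exponents are determined by $N(u)\asymp u^p(\log u)^q$.*

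**Remark 2.2.** (a) A1 holds whenever $\mathbf E$ and the covariance are definable. It also holds under expansions such as (1.1), even with continuous positive coefficients, provided that $r<1$ for distinct points of $\mathbf M$. To see this, approximate the coefficients by polynomials. Away from the diagonal do the same for $1-r$, and patch with a piecewise linear cutoff.

(b) Doubling passes to subsets, finite unions, products and comparable pseudo-metrics. Hence A2 holds if either the canonical distance or $\sqrt{1-r}$ is doubling near $\mathbf M$. In particular, it holds if locally $1-r\asymp\sum_{i\le n}|F_i(x)-F_i(y)|^{\alpha_i}$ for arbitrary real functions $F_i$.

(c) Thus $\mathbf M$ may have corners, crossings and cusps, and $X$ need not be locally stationary. On the other hand, A1 does not cover the slowly varying corrections of [15], or every local structure allowed in [4].

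It is natural to hope that A1 alone suffices. It does not, even if $q$ may be any real number. Write $\log_k$ for the $k$-fold iterated logarithm.

**Theorem 2.3.** *For every $k\ge1$ there is a continuous centered Gaussian field on $[0,1]^{2k}$, with semialgebraic covariance and maximal variance 1, such that*
$$P(u)\asymp u^{1/3}(\log_ku)^{-1/6}\,\Psi(u).$$

Theorem 2.1 gives no closed expression for $\mathcal C$. We now give one when $\mathbf M$ is smooth, using coordinates in which $\mathbf M$ is flat. The correlation may have any number of terms, oblique or curved with respect to $\mathbf M$.

Let $S\subset\mathbb R^k$ be compact and Jordan measurable, with positive volume. Let $\Lambda$ be a product of $m$ factors, each equal to $\mathbb R$ or $[0,\infty)$, and let $d=k+m$. Take $\mathbf E=S\times(\Lambda\cap[-T,T]^m)$ and $\mathbf M=S\times\{0\}$, and assume $r<1$ for distinct points of $\mathbf M$. For $x=(s,t)$ and $x'=(s',t')$, suppose that, uniformly as $t,t',s-s'\to0$,
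$$
\begin{aligned}
1-\sigma(x)&\sim G_s(t):=\sum_{j=1}^m b_j(s)|t_j|^{\beta_j},\\
1-r(x,x')&\sim\sum_{i=1}^n a_i(s)|\Phi_i(x)-\Phi_i(x')|^{\alpha_i}.
\end{aligned}\tag{2.1}
$$
Here $a_i,b_j$ are positive and continuous, $\alpha_i\in(0,2]$, $\beta_j>0$, and the $\Phi_i$ are $C^1$ near $\mathbf E$.

Put $\Phi_{n+j}=t_j$, $w_i=2/\alpha_i$ and $w_{n+j}=2/\beta_j$. For a $d$-element set $I\subset\{1,\dots,n+m\}$, let $w(I)=\sum_{i\in I}w_i$ and let $\Delta_I$ be the Jacobian determinant of $\Phi_I=(\Phi_i)_{i\in I}$.

**Assumption A3.** There is $I$ such that $\Delta_I$ does not vanish on $\mathbf M$, while $\Delta_J\equiv0$ on an $\mathbb R^d$-neighbourhood of $\mathbf M$ whenever $w(J)>w(I)$.

For linear $\Phi_i$, this just says that $I$ is a basis of maximal weight. Write $d\Phi_l=\sum_{i\in I}c_{li}\,d\Phi_i$, and define $L_s:\mathbb R^I\to\mathbb R^{n+m}$ by
$$(L_sy)_l=\sum_{i\in I:\ w_i=w_l}c_{li}(s,0)\,y_i .$$
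Let $L_s''$ denote its last $m$ coordinates. With independent fBm's, set $Y_s(y)=\sum_{i\le n}\sqrt{a_i(s)}\,B^{(i)}_{\alpha_i}((L_sy)_i)$ and
$$F_R(s,z)=\mathbb E\sup_{y\in[0,R]^I,\ z+L''_sy\in\Lambda}\exp\big(\sqrt2Y_s(y)-\operatorname{Var}Y_s(y)-G_s(z+L_s''y)\big),$$
where $\sup\emptyset=0$.

**Theorem 2.4.** *In this setting, under A3, the limit $\mathcal K(s)=\lim_{R\to\infty}R^{-d}\int_{\mathbb R^m}F_R(s,z)\,dz$ exists, and*
$$P(u)\sim \mathcal C\,u^{w(I)-\sum_j2/\beta_j}\,\Psi(u),\qquad \mathcal C=\int_S|\Delta_I(s,0)|\,\mathcal K(s)\,ds\in(0,\infty).$$

Recall the Pickands and Piterbarg constants [18]:
$$\mathcal H_\alpha=\lim_{R\to\infty}\frac1R\,\mathbb E\sup_{[0,R]}e^{\sqrt2B_\alpha(t)-t^\alpha},\qquad \mathcal P^b_\alpha=\mathbb E\sup_{t\ge0}e^{\sqrt2B_\alpha(t)-(1+b)t^\alpha}.$$

**Corollary 2.5.** *Assume (1.1) with $a_1,a_2,b>0$ and $a_3\ne0$. Suppose that $\mathbf M=[0,S]\times\{T\}$ and that $r<1$ for distinct points of $\mathbf M$. Then $P(u)\sim Sc\,u^p\Psi(u)$, where*
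$$p=\frac2{\alpha_1}+\frac2{\alpha_2}-\frac2{\max(\alpha_1,\alpha_2,\beta)}$$
*and $c$ is as follows.*

| Case | Condition | $c$ |
|---|---|---|
| (i) | $\beta>\alpha_1,\alpha_2$ | $a_1a_2\mathcal H_{\alpha_1}\mathcal H_{\alpha_2}\Gamma(1+1/\beta)b^{-1/\beta}$ |
| (ii) | $\beta=\alpha_1=\alpha_2$ | $\mathcal M$ |
| (iii) | $\beta=\alpha_2>\alpha_1$ | $a_1\mathcal H_{\alpha_1}\mathcal P_{\alpha_2}^{ba_2^{-\alpha_2}}$ |
| (iv) | $\beta<\alpha_1=\alpha_2$ | $(a_1^{\alpha_1}+\lvert a_3\rvert^{\alpha_1})^{1/\alpha_1}\mathcal H_{\alpha_1}$ |
| (v) | $\beta,\alpha_1<\alpha_2$ | $a_1\mathcal H_{\alpha_1}$ |
| (vi) | $\beta=\alpha_1>\alpha_2$ | $\lvert a_3\rvert\mathcal H_{\alpha_2}\mathcal P_{\alpha_1}^{b(\lvert a_3\rvert/(a_1a_2))^{\alpha_1}}$ |
| (vii) | $\beta,\alpha_2<\alpha_1$ | $\lvert a_3\rvert\mathcal H_{\alpha_2}$ |

*Here, with $Y(s,t)=B^{(1)}_\beta(a_1s)+B^{(2)}_\beta(a_2t-a_3s)$,*
$$\mathcal M=\lim_{T'\to\infty}\lim_{R\to\infty}\frac1R\,\mathbb E\sup_{[0,R]\times[0,T']}e^{\sqrt2Y(s,t)-\operatorname{Var}Y(s,t)-bt^\beta}.$$

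This is Theorem 2.2 of [7] without its Hölder assumption, and with two prefactors corrected. In (iii), [7] has $a_1a_2$, which is not invariant under a rescaling of $t$. In (vi) it has $a_1$, which for $a_1<|a_3|$ and large $b$ gives less than the contribution of the segment $\mathbf M$ alone.

We close this section with a family for which $p$ and $q$ come from linear programming.

**Example 2.6.** Let $\mathbf E=[0,1]^d$, assume A1, and suppose that
$$1-r\asymp\sum_i|x_i-y_i|^{\alpha_i},\qquad 1-\sigma\asymp\sum_{v\in V}x_1^{v_1}\cdots x_d^{v_d},$$
where $V\subset[0,\infty)^d\setminus\{0\}$ is finite. For $J\subset\{1,\dots,d\}$ put
$$\Pi_J=\Big\{\lambda\in\prod_{i\in J}[0,2/\alpha_i]:\ \langle v,\lambda\rangle\ge2\text{ for all }v\in V\text{ supported in }J\Big\}.$$
If $\Pi_J\neq\emptyset$, let $p_J$ be the maximum of $\sum_{i\in J}(2/\alpha_i-\lambda_i)$ on $\Pi_J$, and let $q_J$ be the dimension of the maximizing face. Then $(p,q)$ is the lexicographic maximum of the pairs $(p_J,q_J)$.

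Indeed, $N(u)$ is comparable to the number of points of the grid $\prod_iu^{-2/\alpha_i}\mathbb N_0$ in $\mathbf E$ at which all the monomials are at most $u^{-2}$. Such points with support $J$ have $x_i=u^{-\lambda_i}$ with $\lambda\in\Pi_J$. A dyadic box at this position contains $\asymp u^{\sum_{i\in J}(2/\alpha_i-\lambda_i)}$ grid points. The maximizing face meets $\asymp(\log u)^{q_J}$ dyadic boxes, and the contributions decay geometrically away from it.

For $d=2$ this recovers the orders in [17]. The loss $(x_1\cdots x_d)^\beta$ with $\beta>\max_i\alpha_i$ gives $q=d-1$.

## 3. Extremes of Shepp statistics

Theorem 2.1 allows any definable family of windows and any definable boundary.

**Proposition 3.1.** *Let $\alpha\in(0,2)$, let $\mathbf E\subset\mathbb R\times(0,\infty)$ be compact and definable, and let $f>0$ be continuous and definable on $\mathbf E$. Put $\sigma_*=\max_{\mathbf E}t^{\alpha/2}/f(s,t)$. Then, for some $\mathcal C>0$, $p\ge0$ and integer $q\geq 0$,*
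$$\mathbb P\big(Z(s,t)>uf(s,t)\text{ for some }(s,t)\in\mathbf E\big)\sim\mathcal C\,u^p(\log u)^q\,\Psi(u/\sigma_*).$$

**Example 3.2.** Take $\mathbf E=[0,1]\times[1,2]$ and $f(s,t)=t^{\alpha/2}\big(1+(s(t-1))^\beta\big)$. The variance is maximal on two segments that meet at a corner. Example 2.6 gives $(p,q)=(4/\alpha-2/\beta,1)$ if $\beta\ge\alpha$, and $(p,q)=(2/\alpha,0)$ if $\beta<\alpha$.

## 4. Proofs

The proof of Theorem 2.1 has three ingredients. We first replace $P(u)$ by an exponential moment, as in Lifshits [14]. We then approximate this moment by finitely many integrals. That step builds on Berman's sojourn method [5] and Aldous's harmonic mean formula [3]. Finally, o-minimality forces each integral to have power-logarithmic asymptotics.

The letters $C,c$ denote positive constants that may change from line to line.

### 4.1. Exponential moments

Let $\xi$ be a continuous centered Gaussian field on a Borel set $A\subset\mathbb R^d$, and let $H\ge0$ be continuous. Put
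$$D(x,y)=\|\xi(x)-\xi(y)\|_2,\qquad W=\xi-\tfrac12\operatorname{Var}\xi-H,\qquad \mathcal W(Q)=\mathbb E\sup_Qe^W .$$
We use the change of measure familiar from [8]. Tilting by $e^{\xi(x)-\operatorname{Var}\xi(x)/2}$ shows that, for a nonnegative functional $\Theta$ homogeneous of degree one,
$$\mathbb E\,\Theta(e^W)=\mathbb E\,\Theta\big(e^{\xi(\cdot)-\xi(x)-D(x,\cdot)^2/2-H(\cdot)}\big).\tag{4.1}$$
In particular, this expectation depends only on $D$ and $H$.

Call $Q$ a *$K$-block* if it has $D$-diameter at most $K$ and, for each $\eta\in(0,1]$, is covered by $(K/\eta)^K$ sets of $D$-diameter at most $\eta$. Let
$$\omega_Q(\delta)=\sup\{|W(x)-W(y)|:\ x,y\in Q,\ D(x,y)+|H(x)-H(y)|\le\delta\}.$$

**Lemma 4.1.** *For $K$-blocks $Q,Q'$ and $\delta\le1$, with $C$ depending only on $K$:*

*(a) $\mathcal W(Q)\le Ce^{-\inf_QH}$;*

*(b) $\mathbb E[\omega_Q(\delta)\sup_Qe^W]\le C\sqrt\delta$;*

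*(c) $\mathbb E\min(\sup_Qe^W,\sup_{Q'}e^W)\le C\exp\big(-\inf_{Q\times Q'}[D(x,y)^2/8+H(x)/2+H(y)/2]\big)$.*

*Proof.* Apply (4.1) with $x\in Q$. By Dudley's entropy bound and Gaussian concentration [2], $\sup_Q(\xi-\xi(x))$ has bounded exponential moments. By the same tools, the $\delta$-modulus of continuity of $\xi$ on $Q$ has $L^2$ norm at most $C\delta\sqrt{\log(2/\delta)}$. The deterministic terms oscillate by at most $C\delta$. This gives (a) and, by Cauchy–Schwarz, (b).

For (c), bound the minimum by the geometric mean. The field $(W(x)+W(y))/2$ has the same form as $W$, with $H$ replaced by the expression in square brackets. Now apply (a) on $Q\times Q'$. ∎

For single points the same argument gives
$$\mathbb E\min(e^{W(x)},e^{W(y)})\le e^{-D(x,y)^2/8}.\tag{4.2}$$

The next lemma is a version of the theorem of [14] that is uniform in a drift.

**Lemma 4.2.** *Let $Y$ be a continuous centered Gaussian field with unit variance on a compact set. Suppose that $\mathbb Ee^{x\sup Y-x^2/2}\le Kx^K$ for $x\ge1$. Let $M=\sup(Y-f)$, where $f$ is continuous and $\min f=0$. Then, uniformly in $f$,*
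$$\mathbb P(M>u)\sim\Psi(u)\,\mathbb Ee^{uM-u^2/2}.$$

*Proof.* We have $\Psi(x)\le\mathbb P(M>x)\le Kx^Ke^{-x^2/2}$ for $x\geq1$. Hence, for large $x$, we can write $\mathbb P(M>x)=\Psi(x-e(x))$ with $0\le e(x)\le C\log x/x$.

By Ehrhard's inequality [11], the normal quantile of $\mathbb P(M\le x)$ is concave in $x$, so $e$ is convex. Its slopes on $|x-u|\le\sqrt u$ are therefore $O(u^{-2}\log u)$. Consequently
$$k(x):=\mathbb P(M>x)/\Psi(x)\sim e^{xe(x)}\sim k(u)$$
uniformly on this interval.

In $\mathbb Ee^{uM-u^2/2}=\int ue^{ux-u^2/2}\,\mathbb P(M>x)\,dx$, this interval contributes $k(u)(1+o(1))$. The rest is $o(1)$ by the upper tail bound. Since $k(u)\ge1$, the claim follows. ∎

Assume now A2. By the Borell–TIS inequality, the complement of a neighbourhood of $\mathbf M$ contributes $o(\Psi(u))$ to $P(u)$. We may therefore assume that $\sigma\ge1/2$ on $\mathbf E$ and that
$$\varrho(x,y)=\sqrt{2(1-r(x,y))}+\big|\sqrt{g(x)}-\sqrt{g(y)}\big|,\qquad g=1/\sigma-1,$$
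is doubling on $\mathbf E$. Take
$$\xi=uX/\sigma,\qquad H=u^2g.\tag{4.3}$$
Sets of $\varrho$-diameter at most $1/u$ are $K$-blocks for a fixed $K$, and $Cu^C$ of them cover $\mathbf E$. So Lemma 4.1(a), with $H=0$, verifies the hypothesis of Lemma 4.2 for $Y=X/\sigma$. Since $X>u$ is equivalent to $Y-ug>u$, we obtain
$$P(u)\sim\Psi(u)\,\mathcal W(\mathbf E).\tag{4.4}$$

### 4.2. Approximation by finitely many integrals

We return to general $\xi$ and $H$.

**Lemma 4.3.** *Given $K,\lambda,\varepsilon>0$, there is $\delta\in(0,1)$ with the following property. For all $c_0,V>0$ there are finitely many continuous, compactly supported functions $F_k$ such that*
$$\Big|\mathcal W(A)-\sum_k\int_{A^k}F_k\big((D(x_i,x_j)^2)_{i,j},(H(x_i))_i\big)\,d\nu^k\Big|\le\varepsilon N$$
*whenever $A,\xi,H$, the measure $\nu$ and the number $N$ satisfy:*

1. *$0\le H\le\lambda$, and $A$ is a union of at most $N$ sets of $D$-diameter at most 1;*
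2. *for $\eta\le1\le R$, each subset of $D$-diameter at most $R$ is covered by $(KR/\eta)^K$ sets of $D$-diameter at most $\eta$;*
3. *for all $x\in A$, we have $\nu\{y:D(x,y)+|H(x)-H(y)|<\delta\}\ge c_0$ and $\nu\{y:D(x,y)\le1\}\le V$.*

*Proof.* Let $M=\sup_Ae^W$ and $L_t=\nu\{e^W>t\}$. For $n>0$,
$$M-\int_0^\infty(1-e^{-nL_t})\,dt=\int_0^Me^{-nL_t}\,dt .\tag{4.5}$$
Let $Q$ be one of the $N$ covering sets on which the supremum equals $M$. Let $Q^+$ be its $D$-neighbourhood of radius 1, which is a block. If $t<Me^{-\omega_{Q^+}(\delta)}$, then $L_t\ge c_0$ by condition 3. Thus (4.5) is at most
$$\big(\omega_{Q^+}(\delta)+e^{-nc_0}\big)\sup_{Q^+}e^W.$$
Summing over all covering sets and using Lemma 4.1, we bound the expectation of (4.5) by $CN(\sqrt\delta+e^{-nc_0})$, where $C=C(K)$. Choose $\delta$, and then $n$, to make this at most $\varepsilon N/3$.

The function $f(l)=(1-e^{-nl})/l$ is $n^2$-Lipschitz on $[0,\infty)$, and by Fubini's theorem
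$$\int_0^\infty(1-e^{-nL_t})\,dt=\int_A\int_0^{e^{W(x)}}f(L_t)\,dt\,\nu(dx).$$
Take a continuous $\chi:[0,\infty)\to[0,1]$ that equals 1 on $[0,R]$ and vanishes beyond $R+1$. Replace $L_t$ on the right by
$$L_t(x)=\int\chi(D(x,y))\,\mathbf 1\{e^{W(y)}>t\}\,\nu(dy).$$
By (4.2) and conditions 1–3, the expected error is at most
$$n^2\iint_{D>R}e^{-D^2/8}\,d\nu^2\le Cn^2V^2N\sum_{j\ge \lfloor R\rfloor}j^Ke^{-j^2/8}.$$
This is at most $\varepsilon N/3$ for large $R$.

Now $L_t(x)$ is bounded by a constant depending only on $K,R,V$. On this range, replace $f$ by a uniformly close polynomial. Since $\mathbb Ee^W\le1$ and $\nu(A)\le VN$, we can make the expected error at most $\varepsilon N/3$. The monomial $l^{k-1}$ contributes
$$\int_{A^k}\prod_{i=2}^k\chi(D(x_1,x_i))\ \mathbb E\min_{i\le k}e^{W(x_i)}\,d\nu^k .$$
By (4.1), the integrand is a continuous function of the squared distances and the values $H(x_i)$. It has compact support in the closed set of possible arguments. Extend it to a continuous, compactly supported function on the whole Euclidean space. ∎

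### 4.3. Proof of Theorem 2.1

We use (4.3). Let $n(u,\lambda)$ be the least number of sets of $\varrho$-diameter at most $1/u$ covering $\{H\le\lambda\}$, and put $n(u)=n(u,1)$. On $\{H\le\lambda\}$ we have
$$D\le u\varrho\le D+\sqrt\lambda.\tag{4.6}$$
Hence condition 2 of Lemma 4.3 holds on this set, with $K$ depending on $\lambda$ but not on $u$.

A definable set $U$ is a finite union of cells, and each cell is a continuous definable image of $(0,1)^d$ [9]. So $U$ is the image of a bounded open definable set $\Omega\subset\mathbb R^d$ under a continuous definable map. Whenever we use A1, we pull everything back to $\Omega$. This changes neither suprema nor covering numbers, and it makes the sets $A_u$ below open.

*Step 1: the covering numbers.* Take $U,h,\gamma$ from A1 with $\varepsilon=1/4$, and put $A_u=\{u^2h<1\}$. Apply Lemma A.2 with $\varrho_u=D$, $\tau_u=u\sqrt{2\gamma}$ and $\delta=1$. By the two bounds on the mass of balls and by condition 2, $\nu_u(A_u)$ is comparable to the covering number of $A_u$ at $D$-scale 1. Lemma A.1 shows that it is $\asymp u^p(\log u)^q$ with $q\in\{0,\dots,d\}$. Covering numbers are at least 1, so $p\ge0$.

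For large $u$, both $\{H\le1\}$ and $\{1-\sigma\le u^{-2}\}$ lie between $A_{2u}$ and $A_{u/2}$. On these sets the canonical distance differs from $D/u$ by $O(u^{-2})$. With (4.6) and doubling, this gives
$$n(u)\asymp N(u)\asymp u^p(\log u)^q.$$
Doubling also gives, for $\lambda\ge1$,
$$n(u,\lambda)\le C\lambda^Cn(u/\sqrt\lambda)\le C\lambda^Cn(u).\tag{4.7}$$

*Step 2: the order of $\mathcal W(\mathbf E)$.* Split $\mathbf E$ into the layers $\{j\le H<j+1\}$. By Lemma 4.1(a) and (4.7),
$$\mathcal W(\{H\ge\lambda\})\le Ce^{-\lambda/2}n(u),\qquad\lambda\ge0.\tag{4.8}$$
For a lower bound, take a maximal $R/u$-separated subset of $(\{H\le1\},\varrho)$. It has $n'\ge cR^{-C}n(u)$ points. For nonnegative numbers,
$$\max_iz_i\ge\sum_iz_i-\sum_{i<j}\min(z_i,z_j).\tag{4.9}$$
Together with (4.2), (4.6) and doubling, this yields, for integer $R\geq2$,
$$\mathcal W(\mathbf E)\ge n'\Big(e^{-1}-C\sum_{j\ge R}j^Ce^{-(j-1)^2/8}\Big).$$
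Fixing $R$ large, we conclude that $\mathcal W(\mathbf E)\asymp n(u)$.

*Step 3: convergence.* Fix $\varepsilon\in(0,1)$. By (4.8), choose $\lambda\ge2$ with $\mathcal W(\{H\ge\lambda/2\})\le\varepsilon n(u)$. Take $U,h,\gamma$ from A1 with accuracy $\varepsilon/(2\lambda)$, and put $H'=u^2h$ and $A_u=\{H'<\lambda\}$. For large $u$,
$$\{H<\lambda/2\}\subset A_u\subset\{H\le2\lambda\},\qquad |H-H'|\le\varepsilon\ \text{ on }A_u.$$
So replacing $(\mathbf E,H)$ by $(A_u,H')$ changes $\mathcal W$ by at most $C\varepsilon n(u)$, with $C$ independent of $\varepsilon$.

The set $A_u$ satisfies conditions 1 and 2 of Lemma 4.3 with $N\le C_\lambda n(u)$. Let $\delta$ be given by that lemma for the accuracy $\varepsilon/C_\lambda$. Apply Lemma A.2 with this $\delta$ and
$$\varrho_u=D+|H'(x)-H'(y)|,\qquad\tau_u=u\sqrt{2\gamma}+|H'(x)-H'(y)| .$$
A unit $D$-ball in $A_u$ is covered by a bounded number of $\varrho_u$-balls of any fixed radius. So the resulting measures $\nu_u$ satisfy condition 3, uniformly in $u$. Therefore
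$$\Big|\mathcal W(\mathbf E)-\sum_kI_k(u)\Big|\le C\varepsilon n(u),\qquad I_k(u)=\int_{A_u^k} F_k(D^2,H')\,d\nu_u^k .\tag{4.10}$$

We claim that each ratio $I_k(u)/(u^p(\log u)^q)$ converges. For fixed $R$, the $k$-tuples of $D$-diameter at most $R$ have $\nu_u^k$-measure $O(n(u))$, and $F_k$ is uniformly continuous with compact support. Hence the following two changes alter $I_k(u)$, for large $u$, by an arbitrarily small multiple of $n(u)$:

- replace $D^2$ by $2u^2\gamma'$, where $\gamma'$ comes from A1 with sufficiently high accuracy;
- replace $F_k$ by a uniformly close linear combination of indicators of boxes in a fixed bounded region.

After these changes, each box contributes the integral of a nonnegative definable function, and this integral is $O(n(u))$. By Lemma A.1, its ratio to $u^p(\log u)^q$ converges. This proves the claim.

By (4.10), the upper and lower limits of $\mathcal W(\mathbf E)/(u^p(\log u)^q)$ differ by at most $C\varepsilon$. So the limit exists. It lies in $(0,\infty)$ by Step 2, and (4.4) completes the proof. ∎

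### 4.4. Proof of Theorem 2.3

Let $\eta$ be a centered stationary Gaussian process with covariance $1/(1+\tau^2)$, and let $m(T)=\max_{[0,T]}\eta$. Rice's formula and the Gumbel limit theorem [13, Chapters 7 and 8] give
$$\mathbb P(m(T)>x)\le(1+T)e^{-x^2/2}\quad(x\ge0),\qquad\liminf_{T\to\infty}\mathbb P\big(m(T)\ge\sqrt{2\log T}\big)>0.\tag{4.11}$$

Let $X_0$ be a standard normal variable and $\ell_0=1$. Suppose that $X_{k-1}$ has been constructed and that its supremum $M$ satisfies $\mathbb P(M>x)\asymp\ell_{k-1}(x)\Psi(x)$. Take independent copies of $X_{k-1}$, of $\eta$ and of a standard normal variable $\zeta$, and define
$$X_k(s,t,y)=\frac{\zeta+\frac t2\big(\eta(s/t)+X_{k-1}(y)\big)}{1+t^2/2},\qquad s,t\in[0,1],$$
with $t\eta(s/t)=0$ at $t=0$. The paths are continuous, since $t\max_{[0,1/t]}|\eta|\to0$ almost surely. The covariance is semialgebraic. The variance is at most 1, with equality at $t=0$.

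Conditioning on everything except $\zeta$, and putting $v=ut$, we get
$$P(u)=\mathbb E\,\Psi(u-G/u),\qquad G=\sup_{0<v\le u}\Big\{\frac v2\big(m(u/v)+M\big)-\frac{v^2}2\Big\}\ge0 .$$
By Mills' ratio, $\Psi(u-y/u)\le C\Psi(u)e^y$ for $y\ge0$, and the reverse bound holds up to a constant for $0\le y\le u$.

Put $J(a)=\mathbb E\exp((a+M)_+^2/8)$. Integrate by parts and use
$$\frac{(a+x)^2}8-\frac{x^2}2=\frac{a^2}6-\frac38\Big(x-\frac a3\Big)^2.$$
Since $\ell_{k-1}$ is regularly varying, this gives
$$J(a)\asymp\ell_{k-1}(a)\,e^{a^2/6},\qquad a\to\infty.\tag{4.12}$$
The same estimate holds with $\min(M,a)$ in place of $M$. Set $T=u/\sqrt{2\log u}$ and $b=\sqrt{2\log T}$. We show that $P(u)\asymp J(b)\Psi(u)$.

For the lower bound, work on the event $m(T)\ge b$ and take $v=(b+\min(M,b))_+/2$. Then $u/v\ge T$, so
$$G\ge(b+\min(M,b))_+^2/8.$$
The right side is at most $\log u$. Independence, (4.11) and (4.12) give $P(u)\ge cJ(b)\Psi(u)$.

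For the upper bound, split the supremum defining $G$ at $v_0=\kappa\sqrt{2\log u}$, where $\kappa\in(0,1)$. The part with $v\le v_0$ is bounded by $\sup_{v\le v_0}\frac v2(m(u/v)+M)$. This is the supremum of a centered Gaussian field with variance at most $v_0^2/2$. Its mean is at most $Cv_0\sqrt{\log u}$, by (4.11) and a dyadic decomposition in $v$. By Gaussian concentration its exponential moment is at most $u^{C\kappa}$. For small $\kappa$ this is $o(J(b))$, because $J(b)=u^{1/3+o(1)}$.

The part with $v\ge v_0$ is at most $(m(T/\kappa)+M)_+^2/8$, whose exponential moment is $\mathbb EJ(m(T/\kappa))$. For $y\ge0$, (4.11) and (4.12) give
$$\mathbb P(m(T/\kappa)>b+y)\le Ce^{-by-y^2/2},\qquad J(b+y)\le CJ(b)(1+y)e^{by/3+y^2/6}.$$
Summing over $y\in b^{-1}\mathbb N_0$ shows that $\mathbb EJ(m(T/\kappa))\le CJ(b)$.

Thus $P(u)\asymp\ell_k(u)\Psi(u)$, where
$$\ell_k(u)\asymp\big(u/\sqrt{\log u}\big)^{1/3}\,\ell_{k-1}\big(\sqrt{\log u}\big).$$
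By induction we may take $\ell_k(u)=u^{1/3}(\log_ku)^{-1/6}$. ∎

### 4.5. Proof of Theorem 2.4

Here we use the double-sum method [18], with a randomly shifted grid. A2 holds by Remark 2.2(b), so (4.4) applies. Put $p=w(I)-\sum_j2/\beta_j$ and $\kappa=\min_{i,j}(\alpha_i,\beta_j)$.

Replace $[0,R]^I$ by a general box in the definition of $F_R$, and integrate in $z$. The resulting function of the box is monotone and subadditive. By (4.1) it is also translation invariant. Hence $\mathcal K(s)$ exists. For integer $R$, Lemma 4.1(a) gives $R^{-d}\int F_R\,dz\le\int F_1\,dz\le C$.

*A small piece.* Let $S'$ be the intersection of $S$ with a small closed cube, and let $\mathbf E'=S'\times(\Lambda\cap[-\delta,\delta]^m)$ with $\delta$ small. Then $\Phi_I$ maps a neighbourhood of $\mathbf E'$ diffeomorphically onto a box, and (2.1) holds on $\mathbf E'$ within a factor 2. Introduce
$$y=(u^{w_i}\Phi_i)_{i\in I},\qquad z=(u^{2/\beta_j}t_j)_{j\le m},\qquad dy=u^p|\Delta_I|\,ds\,dz .$$
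We have $\partial(u^{w_l}\Phi_l)/\partial y_i=u^{w_l-w_i}c_{li}$. By Cramer's rule and A3, $c_{li}\equiv0$ when $w_l>w_i$. So these derivatives are bounded, and they tend to the entries of $L_s$ as $u\to\infty$ and $x\to(s,0)$. This has three consequences.

- Unit cubes in $y$, intersected with $\mathbf E'$, are $K$-blocks, and $z$ oscillates boundedly on them.
- At most $C(1+\lambda)^mu^p$ cubes of a unit lattice meet $\mathbf E'\cap\{|z|\le\lambda\}$.
- On $\mathbf E'$ we have $H\ge c|z|^\kappa-C$ and $D(x,x')^2+H(x)+H(x')\ge c|y-y'|^\kappa-C$.

The last inequality follows by considering the largest coordinate of $y-y'$.

Let $F_{u,R}(y)=\mathcal W(\mathbf E'\cap(y+[0,R]^I))$, where $R$ is a perfect square. Tiling by a uniformly shifted grid gives $\mathcal W(\mathbf E')\le R^{-d}\int F_{u,R}\,dy$.

For a lower bound, use cubes of side $R$ separated by gaps of width $\sqrt R$, again uniformly shifted, and apply (4.9). Bound each minimum by a sum over pairs of unit cubes. Lemma 4.1(c) and the three properties above give
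$$\mathcal W(\mathbf E')\ge(R+\sqrt R)^{-d}\int F_{u,R}\,dy-Ce^{-cR^{\kappa/2}}u^p.$$

Now express $y$ through $(s,z)$. For almost every $(s,z)$,
$$F_{u,R}\to\mathbf 1_{S'}(s)F_R(s,z).$$
Indeed, on the cube, $D^2$ converges uniformly to the increment variance of $\sqrt2Y_s$, and $H$ converges uniformly to $G_s(z+L_s''\,\cdot)$. The index sets converge in Hausdorff distance, or are eventually empty, unless $s\in\partial S'$ or $z$ lies on the boundary of the convex set $\Lambda-L''_s[0,R]^I$. These exceptions are null sets. Convergence on finite nets follows from (4.1), and Lemma 4.1(b) extends it to the supremum.

Lemma 4.1(a) supplies the dominating function $C_Re^{-c|z|^\kappa}$. Letting first $u\to\infty$ and then $R\to\infty$, we obtain
$$u^{-p}\,\mathcal W(\mathbf E')\to\int_{S'}|\Delta_I(s,0)|\,\mathcal K(s)\,ds .$$
Moreover, $\int F_R\,dz\ge\int_\Lambda e^{-G_s(z)}dz\ge c$. So the lower bound, for one large $R$, shows that this limit is positive when $S'$ has positive volume.

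*Gluing.* Cover $S$ by small grid cubes. The region away from $\mathbf M$ contributes an exponentially small amount, so subadditivity gives the upper bound. For the lower bound, shrink the cubes slightly so that they are disjoint. For small $\delta$ we then have $1-r\ge c$ between different pieces. By Lemma 4.1(c), the cross terms in (4.9) are exponentially small. Finally, let the shrinking tend to zero. ∎

### 4.6. Proofs of Corollary 2.5 and Proposition 3.1

For the corollary, replace $t$ by $T-t$ and take $\Phi_1=a_1s$, $\Phi_2=a_2t-a_3s$, $\Phi_3=t$ and $\Lambda=[0,\infty)$, with unit coefficients in the correlation in (2.1). Any two of these forms are independent. So $I$ omits an index of smallest weight, which gives $p$.

In case (i), $I=\{1,2\}$, $|\Delta_I|=a_1a_2$ and $Ly=(y_1,y_2,0)$. Hence $\mathcal K=\mathcal H_{\alpha_1}\mathcal H_{\alpha_2}\int_0^\infty e^{-bz^\beta}dz$.

In cases (ii)–(v), $I=\{1,3\}$, $|\Delta_I|=a_1$ and
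$$Ly=\big(y_1,\ a_2y_3\mathbf 1_{\beta=\alpha_2}-(a_3/a_1)y_1\mathbf 1_{\alpha_1=\alpha_2},\ y_3\big).$$
In cases (vi) and (vii), $I=\{2,3\}$, $|\Delta_I|=|a_3|$ and
$$Ly=\big((a_1a_2/a_3)y_3\mathbf 1_{\beta=\alpha_1},\ y_2,\ y_3\big).$$

In cases (ii)–(vii), the range $z>0$ contributes $O(R)$ to $\int F_R\,dz$. For $z\in[-R,0]$, shift $y_3$ by $z$ using (4.1). By Lemma 4.1(a), restricting to $y_3\le T'$ then costs at most $CRe^{-cT'^\beta}$. Therefore
$$\mathcal K=\lim_{T'\to\infty}\lim_{R\to\infty}R^{-1}\,\mathbb E\sup_{[0,R]\times[0,T']}e^{\sqrt2Y(y)-\operatorname{Var}Y(y)-by_3^\beta}.$$
Independence and self-similarity of the fBm's give the table.

For Proposition 3.1, the field $Z/(\sigma_*f)$ has definable covariance, so A1 holds. The terms of $\operatorname{Cov}(Z(s,t),Z(s',t'))$ that involve opposite endpoints are smooth near the diagonal. Since $\alpha<2$, it follows that
$$1-r\sim\frac{|s-s'|^\alpha+|s+t-s'-t'|^\alpha}{2t^\alpha}.$$
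Thus A2 holds by Remark 2.2(b), and Theorem 2.1 applies. ∎

## Appendix

We use the following facts. A definable function of one variable is either eventually zero or asymptotic to $cu^a$ with $c\ne0$ [16]. We also use the preparation theorem of van den Dries and Speissegger [10]:

> Let $f_1,\dots,f_l:\mathbb R^{n+1}\to\mathbb R$ be definable and let $\varepsilon>0$. There is a finite cell decomposition of $\mathbb R^{n+1}$ such that, on each cell,
> $$f_i(x,y)=a_i(x)|y-\theta(x)|^{\mu_i}v_i(x,y),\qquad|v_i-1|<\varepsilon.$$
> Here $a_i,\theta,v_i$ are definable, the $\mu_i$ are real constants, and the graph of $\theta$ does not meet the cell.

The statement for $\varepsilon=1/2$ implies the general one, by subdividing according to the values of the $v_i$.

For subanalytic functions, the next lemma follows from Comte, Lion and Rolin [6]. We include a proof that allows arbitrary real exponents.

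**Lemma A.1.** *Let $\phi(u,x)\ge0$ be definable, and suppose that $I(u)=\int_{\mathbb R^n}\phi(u,x)\,dx$ is finite for large $u$. Then either $I(u)=0$ for large $u$, or $I(u)\sim cu^a(\log u)^b$ with $c>0$, $a\in\mathbb R$ and $b\in\{0,\dots,n\}$.*

*Proof.* Let $\mathcal L_j$ be the class of finite sums of products $f\log g_1\cdots\log g_i$ with $i\le j$, where $f\ge0$ and the $g_l$ are definable and $\inf g_l>1$. We claim that for $F(x,y)\in\mathcal L_j$ and $\varepsilon>0$ there is $G(x)\in\mathcal L_{j+1}$ with
$$e^{-\varepsilon}G(x)\le\int F(x,y)\,dy\le e^\varepsilon G(x)$$
wherever the integral is finite.

It suffices to treat one product on one cell of a preparation of $f,g_1,\dots,g_i$. Substitute $z=|y-\theta(x)|$, which ranges over an interval $(z_0(x),z_1(x))$. Up to a factor arbitrarily close to 1, the integrand is
$$a(x)z^{\mu-1}\prod_l\log(a_l(x)z^{\mu_l}),$$
and each $a_lz^{\mu_l}$ is bounded below by a constant greater than 1.

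If $\mu_l>0$, then $z_0>0$ and
$$\log(a_lz^{\mu_l})=\log(a_lz_0^{\mu_l})+\mu_l\log(z/z_0).$$
If $\mu_l<0$, then $z_1<\infty$ and
$$\log(a_lz^{\mu_l})=\log(a_lz_1^{\mu_l})+|\mu_l|\log(z_1/z).$$
All these terms are nonnegative, so expanding the product causes no cancellation. We are left with integrals
$$\int_{z_0}^{z_1}z^{\mu-1}\log^k(z/z_0)\log^{k'}(z_1/z)\,dz .$$

If $z_0=0$ or $z_1=\infty$, such an integral is either infinite or a constant multiple of $z_1^\mu$ or $z_0^\mu$. Otherwise it equals $z_0^\mu\psi(z_1/z_0)$, where $\psi$ is positive and continuous on $(1,\infty)$. As $w\downarrow1$, we have $\psi(w)\sim c(w-1)^{k+k'+1}$. As $w\to\infty$,
$$\psi(w)\sim cw^\mu\log^kw,\qquad c\log^{k+k'+1}w,\qquad\text{or}\qquad c\log^{k'}w,$$
according as $\mu>0$, $\mu=0$ or $\mu<0$. Replace $\psi$ by these expressions near the two ends, and by a step function in between. This proves the claim.

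Apply the claim $n$ times, using Fubini's theorem. For every $\varepsilon$, the function $I(u)$ is then within a factor $e^{\pm\varepsilon}$ of a member of $\mathcal L_n$. In one variable, such a member is eventually zero or asymptotic to $c_\varepsilon u^a(\log u)^b$ with $b\le n$. The exponents cannot depend on $\varepsilon$, and letting $\varepsilon\to0$ completes the proof. ∎

The second lemma constructs a definable measure that gives all balls comparable mass. It replaces the grid of the double-sum method.

**Lemma A.2.** *Let $(A_u)$ be a definable family of bounded open subsets of $\mathbb R^d$, with continuous pseudo-metrics $\varrho_u$. Suppose that $\varrho_u/2\le\tau_u\le2\varrho_u$, where $\tau_u(x,y)$ is continuous in $(x,y)$ and definable in $(u,x,y)$. Then for each $\delta>0$ there are $c_0,\delta'>0$ and a definable function $w(u,x)>0$ with the following property. For all $u$, the measure $\nu_u=w(u,x)\,dx$ on $A_u$ gives mass at least $c_0$ to every open $\varrho_u$-ball of radius $\delta$, and mass at most 1 to every open $\varrho_u$-ball of radius $\delta'$.*

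*Proof.* For a bounded open set $B$ and $x_{<k}=(x_1,\dots,x_{k-1})$, let $\ell_k(B;x_{<k})$ be the Lebesgue measure of the slice
$$\{y_k:\ y\in B,\ y_{<k}=x_{<k}\}.$$
If $B$ is nonempty, integrating in the order $x_d,\dots,x_1$ gives
$$\int_B\prod_{k=1}^d\ell_k(B;x_{<k})^{-1}\,dx=1.\tag{A.1}$$
Put $B(x,\rho)=\{y\in A_u:\tau_u(x,y)<\rho\}$. For a number $\eta>0$ chosen below, define
$$w(u,x)=\prod_{k=1}^d\ell_k(B(x,\eta);x_{<k})^{-1}.$$
This function is definable, because the slices are unions of a bounded number of intervals.

If $Q$ is an open $\varrho_u$-ball of radius $\delta'=\eta/4$, then $Q\subset B(x,\eta)$ for every $x\in Q$. So $\nu_u(Q)\le1$ by (A.1).

For the lower bound, fix $x^0\in A_u$ and put $B_j=B(x^0,8^j\eta)$ for $j\geq0$. The triangle inequality gives $B(x,\eta)\subset B_{j+1}$ for $x\in B_j$. Call $j$ *good for* $(k,x_{<k})$ if
$$\ell_k(B_{j+1};x_{<k})\le C\,\ell_k(B_j;x_{<k}).$$
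For a suitable $C$, at most $m$ indices fail to be good, where $C$ and $m$ do not depend on $u,\eta,x^0,k,x_{<k}$.

To see this, prepare $\ell_k(B(x^0,\rho);x_{<k})$ with respect to $\rho$, treating $u,x^0,x_{<k}$ as parameters. The $\rho$-axis splits into a bounded number of intervals. On each, the function is $a|\rho-\theta|^\mu$ within a factor 2, with $\mu$ in a fixed finite set. Thus $j$ is good unless $[8^j\eta/2,\,16\cdot8^j\eta]$ contains an endpoint of an interval or one of the centres $\theta$. This excludes a bounded number of indices.

Let $n_d=1$ and $n_{k-1}=(m+1)n_k+m$, and put $I_0=\{0,\dots,n_0-1\}$. We choose $x_1,\dots,x_d$ successively. Given $x_{<k}$ and $I_{k-1}$, let $I_k\subset I_{k-1}$ be the first run of $n_k$ consecutive indices that are good for $(k,x_{<k})$. Such a run exists by the choice of $n_{k-1}$. Put $j_k=\min I_k$, and let $x_k$ range over the slice of $B_{j_k}$ above $x_{<k}$. This slice is nonempty because $j_k\ge j_{k-1}$.

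The points $x$ obtained in this way form a definable set $\Sigma\subset B_{n_0}$. Each of them lies in $B_{j_d}$, and all indices from $j_k$ to $j_d$ belong to $I_k$. Hence
$$\ell_k(B(x,\eta);x_{<k})\le\ell_k(B_{j_d+1};x_{<k})\le C^{n_k}\ell_k(B_{j_k};x_{<k}).$$
Integrating over $\Sigma$ as in (A.1), we get
$$\nu_u(B_{n_0})\ge C^{-(n_1+\dots+n_d)}=:c_0.$$
With $\eta=8^{-n_0}\delta/2$, the set $B_{n_0}$ lies in the $\varrho_u$-ball of radius $\delta$ about $x^0$. ∎
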